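\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.5cm,left=3cm,right=3cm,bottom=4cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\av}{\mathrm{av}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Large Deviations on Intermediate Time Scales for Hamiltonian Systems with Many Degrees of Freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a Hamiltonian system of arbitrary dimension that is ergodic on its energy surfaces and is perturbed by a non-degenerate noise of intensity $\e$. On the time scale $\e^{\beta-1}$, $0<\beta<1$, a macroscopic change of the energy is a rare event. With one degree of freedom, its probability is known to be given, for every $\beta$, by the action functional of the averaged process. We show that in higher dimensions there is a transition at $\beta=1/2$. If ergodic averages converge rapidly, the averaged functional is correct for $\beta<1/2$. For $\beta\ge1/2$ it fails as soon as one non-degenerate periodic orbit receives more noise than its energy surface does on average. When the energy surfaces are Anosov, we prove the large deviation principle on the Reeb graph on all intermediate time scales. The action functional is given by the Liouville measure for $\beta<1/2$, by the topological pressure for $\beta=1/2$, and by maximizing invariant measures for $\beta>1/2$.
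\end{abstract}

\section{Introduction}

Let $b$ be the Hamiltonian vector field of a smooth function $H$ on $\R^{2n}$, and let $\Phi^t$ be the flow of
\begin{equation}
\dot x=b(x).
\end{equation}
We add a small noise with a non-degenerate diffusion matrix $\sigma\sigma^*$:
\begin{equation}\label{eq:sde}
d\tilde X_t=b(\tilde X_t)\,dt+\sqrt\e\,\sigma(\tilde X_t)\,d\tilde W_t,\qquad \tilde X_0=x_0 .
\end{equation}

Rare events on bounded time intervals are the subject of the Freidlin--Wentzell theory \cite{FW}. At times of order $1/\e$ one has the averaging principle, in which the energy is approximated by a diffusion on the Reeb graph of $H$. See \cite[Chapter 8]{FW} for $n=1$, and \cite[Chapter 9]{FW}, \cite{FWeb,BvR,HKP} for higher-dimensional versions. Between these two scales lie the times $\e^{\beta-1}$, $0<\beta<1$. For $n=1$, Yan \cite{Yan} proved a large deviation principle on the graph for every such $\beta$, following estimates of Freidlin \cite{F02} for $\beta=1/2$. Its action functional is that of the averaged diffusion and does not depend on $\beta$.

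In this paper we treat systems with many degrees of freedom that are ergodic on their energy surfaces. Such a surface usually carries many invariant measures, and a rare event may use one that differs from the Liouville measure. Heuristically, a chaotic system imitates an atypical invariant measure during a time $A$ with probability $e^{-O(A)}$. It changes its energy in that time with probability $e^{-O(1/(\e A))}$. The two costs balance at $A=\e^{-1/2}$. We prove that this is the threshold for the validity of the averaged action functional. For Anosov energy surfaces we find the action functional below, at, and above the threshold.

The closest earlier results in higher dimensions are due to Kifer. He identified the small-noise limit of principal eigenvalues for a fixed hyperbolic flow with a topological pressure \cite{K90}. He also proved large deviation principles for deterministic slow-fast systems with hyperbolic fast motion \cite{K09}; see also \cite{DSL}. In \eqref{eq:sde} the slow motion is produced by the noise itself, and the starting point is arbitrary. Our treatment of Anosov levels uses unstable disks, as in those works and in \cite{Dol}. Our estimate for passing between level sets combines Moser's iteration \cite{Mos} with the logarithmic transform used by Hino and Ram\'irez \cite{HR}. It needs no analysis of trajectories near critical points. The comparison of the noisy and the deterministic flow in Section 4 is in the spirit of \cite{CKRZ,FI}.

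We use only that $b$ preserves a volume and the function $H$. So let $M$ be a connected manifold without boundary, of dimension $d\ge2$, with a smooth volume $m$. Let $\operatorname{div}_m b=0$ and $bH=0$, where vector fields act on functions as derivations. The inverse of the diffusion matrix is a Riemannian metric. We write $\nabla$ and $|\cdot|$ for its gradient and norm, and put $\Delta=\operatorname{div}_m\nabla$. Let $\tilde X$ be the diffusion with generator
\[
b+\e\left(\tfrac12\Delta+b_1\right),
\]
where $b_1$ is any vector field. This includes \eqref{eq:sde}. All coefficients are $C^\infty$.

Fix a time scale $A=A_\e$ and define
\begin{equation}
X_t=\tilde X_{At},\qquad h=\e A,\qquad \theta_\e=\e A^2=Ah .
\end{equation}
We always assume that $A\to\infty$ and $h\to0$. For $A=\e^{\beta-1}$ we have $h=\e^\beta$ and $\theta_\e=\e^{2\beta-1}$.

Let $\Gamma$ be the Reeb graph, that is, the space of connected components of the level sets of $H$, and let $Y:M\to\Gamma$ be the projection. The vertices are the components that contain critical points. We use $H$ as the coordinate on each edge. For $y$ inside an edge, define:
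\begin{itemize}
\item $\Sigma_y=Y^{-1}(y)$, and $m_y$ is the Liouville probability measure on $\Sigma_y$;
\item $g=|\nabla H|^2$ is the local intensity of the noise in the energy;
\item $f_R=R^{-1}\int_0^Rf\circ\Phi^s\,ds$ is the ergodic average of a function $f$;
\item $B^2(y)=m_y(g)$ is the averaged diffusion coefficient;
\item $B_{\max}^2(y)=\max_\mu\mu(g)$, where $\mu$ runs over the invariant probability measures on $\Sigma_y$ (cf.\ \cite{Jen});
\item $B^2_{\per}(y)$ is the supremum of $B^2(y)$ and of the time averages $\gamma(g)$ over the non-degenerate periodic orbits $\gamma\subset\Sigma_y$.
\end{itemize}
A periodic orbit is non-degenerate if $1$ is not an eigenvalue of its linearized Poincar\'e map within $\Sigma_y$. Clearly $B\le B_{\per}\le B_{\max}$. The function $B$ is smooth, $B_{\per}$ is lower semicontinuous, and $B_{\max}$ is upper semicontinuous.

Section 2 contains the assumptions and the results. Sections 3 and 4 establish the local lower and upper bounds, and Section 5 deals with exponential tightness. The theorems are deduced in Section 6. Two technical lemmas are proved in the Appendix.

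\section{Main Results}

Let $r$ be the path metric on $\Gamma$ with length element $|dH|$, and let $\rho_{0,T}$ be the corresponding uniform metric on $\mathbf C([0,T],\Gamma)$. For a path $\varphi$ with $\varphi_0=Y(x_0)$, put
\begin{align*}
\underline I(\varphi)&=-\lim_{\delta\to0}\varlimsup_{\e\to0}h\log\PP_{x_0}\big(\rho_{0,T}(Y(X),\varphi)<\delta\big),\\
\overline I(\varphi)&=-\lim_{\delta\to0}\varliminf_{\e\to0}h\log\PP_{x_0}\big(\rho_{0,T}(Y(X),\varphi)<\delta\big).
\end{align*}
The event here includes survival of the process up to time $T$.

\begin{definition}
The local large deviation principle holds with the functional $S$ if $\underline I(\varphi)=\overline I(\varphi)=S(\varphi)$ for all $x_0$, $T$ and $\varphi$.
\end{definition}

Given a Borel function $L(y,v)\ge0$ with $L(y,0)=0$, let
\[
S_L(\varphi)=\int_0^TL(\varphi_t,\dot\varphi_t)\,dt
\]
if $H\circ\varphi$ is absolutely continuous with a square integrable derivative $\dot\varphi$. Otherwise let $S_L(\varphi)=\infty$. The derivative vanishes almost everywhere on the set of times at which $\varphi$ lies in a given null set. Hence $L$ need only be defined for almost every $y$, and the vertices contribute nothing. We write $S_{\av}$, $S_{\per}$, $S_{\max}$ for the functionals with
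\[
L=\frac{v^2}{2B^2},\qquad L=\frac{v^2}{2B_{\per}^2},\qquad L=\frac{v^2}{2B^2_{\max}}.
\]

We make two standing assumptions.
\begin{enumerate}
\item $H$ is a non-constant Morse--Bott function with finitely many critical manifolds, and the map $H:M\to H(M)$ is proper.
\item For almost every $y\in\Gamma$, the flow on $\Sigma_y$ is ergodic with respect to $m_y$.
\end{enumerate}
By the first assumption, $\Gamma$ is a finite graph, possibly with open-ended edges. One may take for $M$ the part of a phase space between two energy levels. Our first result holds on all intermediate time scales.

\begin{theorem}\label{thm:general}
We have $S_{\max}\le\underline I\le\overline I\le S_{\av}$.
\end{theorem}

If almost every level is uniquely ergodic, the two bounds coincide. For $d=2$ this gives the theorem of \cite{Yan} in the case of smooth coefficients. To locate the threshold in general, we introduce a condition on the unperturbed flow.
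\begin{enumerate}
\item[(R)] For every compact interval $K$ inside an edge and all $\delta,N>0$,
\[
m\{x\in Y^{-1}(K):g_R(x)>B^2(Y(x))+\delta\}=O(R^{-N})\quad\text{as }R\to\infty.
\]
\end{enumerate}
This holds if all regular levels are Anosov. Estimates of this type are also known for many non-uniformly hyperbolic flows \cite{MN}.

\begin{theorem}\label{thm:threshold}
\leavevmode
\begin{enumerate}
\item[(a)] If (R) holds and $\theta_\e\ge\e^{-\alpha}$ for some $\alpha>0$, then the local large deviation principle holds with $S_{\av}$.
\item[(b)] If $\theta_\e\to0$, then $S_{\max}\le\underline I\le\overline I\le S_{\per}$. In particular, the local large deviation principle holds with $S_{\max}$ if $B_{\per}=B_{\max}$ almost everywhere.
\item[(c)] If $\theta_\e$ is bounded and $B_{\per}(y)>B(y)$ for some $y$, then for all $x_0$ and $T$ there is a path with $\overline I(\varphi)<S_{\av}(\varphi)<\infty$.
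\end{enumerate}
Thus, if (R) holds and $B_{\per}\not\equiv B$, the averaged functional is correct on the time scale $\e^{\beta-1}$ if and only if $\beta<1/2$.
\end{theorem}

For Anosov levels the answer is complete. For an invariant measure $\mu$, let $\cE(\mu)$ be the integral of the sum of the positive Lyapunov exponents minus the Kolmogorov--Sinai entropy. Put
\[
\cP_y(f)=\max_\mu\{\mu(f)-\cE(\mu)\},
\]
the maximum being taken over the invariant probability measures on $\Sigma_y$. This is the topological pressure of $f$ minus the infinitesimal unstable Jacobian.

\begin{theorem}\label{thm:anosov}
Suppose that the flow on $\Sigma_y$ is Anosov for almost every $y$, and that $\theta_\e\to\theta\in[0,\infty]$. Then the local large deviation principle holds with $S_{L_\theta}$, where
\begin{equation}\label{eq:L}
L_\theta(y,v)=\min_\mu\left\{\frac{v^2}{2\mu(g)}+\theta\,\cE(\mu)\right\},\qquad \infty\cdot0=0 .
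\end{equation}
Explicitly, $L_0=v^2/(2B^2_{\max})$, $L_\infty=v^2/(2B^2)$, and
\begin{equation}\label{eq:Legendre}
L_\theta(y,v)=\sup_{p\in\R}\left\{pv-\theta\,\cP_y\!\left(\frac{p^2g}{2\theta}\right)\right\},\qquad 0<\theta<\infty .
\end{equation}
For an Anosov level $y$ and $v\ne0$, the function $\theta\mapsto L_\theta(y,v)$ is strictly increasing, unless $g$ has the same average over all periodic orbits in $\Sigma_y$. In the latter case it is constant.
\end{theorem}

The local statements become global under a growth condition, which is automatic if $M$ is compact.

\begin{theorem}\label{thm:global}
Suppose that $H:M\to\R$ is proper and bounded below, and that
\[
g+|\Delta H|+|b_1H|\le C(1+|H|).
\]
If the local large deviation principle holds with $S$, then $h^{-1}S$ is the action functional of $Y(X)$ in the sense of \cite{FW}, on the space of paths in $\mathbf C([0,T],\Gamma)$ that start at $Y(x_0)$. That is, the large deviation principle holds and $S$ has compact level sets.
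\end{theorem}

As an example, consider the geodesic flow on the cotangent bundle of a closed negatively curved manifold, with $H$ the kinetic energy. Let the noise be the Brownian motion of the Sasaki metric, run with a position-dependent intensity $s(q)>0$. Then $\Gamma=[0,\infty)$, $g=2sH$, and Theorems \ref{thm:anosov} and \ref{thm:global} apply. A function with the same average over all closed geodesics is constant \cite{CS}. Hence the action functionals for $\beta<1/2$, $\beta=1/2$ and $\beta>1/2$ are all different whenever $s$ is not constant.

Outside the Anosov case we do not identify the rate in general. In particular, we have only bounds at $\beta=1/2$, and for $\beta>1/2$ when $B_{\per}<B_{\max}$ on a set of positive measure.

\section{Lower bound for the Large Deviation Principle}

We begin with two reductions, which remain in force in Section 4.

First, $\underline I(\varphi)$ and $\overline I(\varphi)$ depend only on the coefficients over a neighborhood of the range of $\varphi$. Take a compact connected part of $M$, bounded by regular levels, that contains the preimage of such a neighborhood. Near its boundary, cut $b$ off by a function of $H$, and then make $H$ locally constant by composing it with a function. Now embed this part in its double. We may thus assume that $M$ is closed and that $\operatorname{div}_mb=0$ and $bH=0$ everywhere. From now on $\Gamma$ denotes a connected open part of the graph that contains $\varphi$ and over which nothing has been changed.

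Second, a change of $b_1$ multiplies the law of $X$ by a Girsanov density. The moments of this density of any positive or negative order stay bounded as $\e\to0$. By H\"older's inequality, $\underline I$ and $\overline I$ are not affected. So we take $b_1=0$, and $X$ has the generator
\[
\mathcal L=Ab+\tfrac h2\Delta .
\]
Below, $c$ and $C$ denote positive constants that do not depend on $\e$.

Put $D_t=H(X_t)-H(X_0)$ and $V_t=\int_0^tg(X_s)\,ds$. By It\^o's formula, $D_t=\sqrt h\,N_t+O(ht)$, where $N$ is a martingale with $\langle N\rangle=V$. Let $\PP^p$ be the law of the diffusion with generator $\mathcal L+p\nabla H$. On $[0,\tau]$, $\tau\le1$, Girsanov's theorem gives
\begin{equation}\label{eq:girsanov}
\frac{d\PP^p}{d\PP}=\exp\left\{\frac1h\Big(pD_\tau-\frac{p^2}2V_\tau\Big)+O(|p|)\right\}.
\end{equation}
The exponential martingale inequality gives
\begin{equation}\label{eq:osc}
\PP^p_x\Big(\sup_{s\le t}|D_s|\ge a+C(|p|+h)t\Big)\le2e^{-a^2/(Cht)},\qquad a>0 .
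\end{equation}
Let $k(t,x,x')$ be the transition density of $X$ with respect to $m$. Nash's argument \cite{Nash} uses only the conservation of mass and the identity $\frac d{dt}\|u\|_2^2=-h\|\nabla u\|_2^2$ for the forward and backward equations. Neither involves $b$, so
\begin{equation}\label{eq:nash}
k(t,x,x')\le C\big(1+(ht)^{-d/2}\big).
\end{equation}

We next define local rates. Let $y$ be inside an edge, $v\in\R$, $\eta\in(0,1)$, and let $\tau$ be small. Denote by $\nu$ the normalized restriction of $m$ to $\{x:r(Y(x),y)<\eta\tau\}$, and put
\[
Q(y,v;\tau,\eta)=\PP_\nu\big(Y(X_t)\text{ stays inside the edge for }t\le\tau,\ |D_\tau-v\tau|<\eta\tau\big),
\]
\[
J^+(y,v)=\lim_{\eta\to0}\varlimsup_{\tau\to0}\varlimsup_{\e\to0}\Big(-\frac h\tau\log Q\Big),\qquad
J^-(y,v)=\lim_{\eta\to0}\varliminf_{\tau\to0}\varliminf_{\e\to0}\Big(-\frac h\tau\log Q\Big).
\]
The expressions under $\lim_{\eta\to0}$ increase as $\eta$ decreases. By \eqref{eq:osc}, the probability of leaving a fixed neighborhood of $y$ before time $\tau$ is at most $e^{-c/(h\tau)}$. Such events do not affect $J^\pm$.

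\subsection{Passing between level sets}

Let $r_B$ be the path metric on $\Gamma$ with length element $|dH|/B$. Near a vertex $O$, the Morse--Bott condition gives $B^2\ge c|H-H(O)|$. So $r_B$ is finite and defines the same topology as $r$.

The next lemma shows that the process can move from any point to any other point of a nearby level at a small cost. The levels may be critical.

\begin{lemma}\label{lem:connect}
Let $K,K'\subset\Gamma$ be compact, and let $\ell>\sqrt2\max_{K\times K'}r_B$. Then, for all sufficiently small $\e$,
\[
\int_0^\ell k(t,x,x')\,dt\ge e^{-\ell/h}\qquad\text{whenever }Y(x)\in K,\ Y(x')\in K'.
\]
\end{lemma}

\begin{proof}
It is enough to prove the bound along a subsequence of any sequence $(\e,x,x')$ with $\e\to0$, $Y(x)\to y\in K$ and $Y(x')\to y'\in K'$.

\textbf{i.} Define
\[
G=\frac1h\int_0^\infty e^{-t/h}k(h+t,x,\cdot)\,dt,\qquad W=-h\log G .
\]
The function $G$ is a smooth positive probability density, and $G\le Ch^{-d}$ by \eqref{eq:nash}. Hence $W\ge-o(1)$. We have $G-h\mathcal L^*G=k(h,x,\cdot)\ge0$, where $\mathcal L^*=-Ab+\frac h2\Delta$. In terms of $W$ this reads
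\begin{equation}\label{eq:HJ}
A\,bW+\tfrac12|\nabla W|^2\le1+\tfrac h2\Delta W .
\end{equation}
Let $Z(\lambda)=\int e^{-\lambda W}dm$. Multiply \eqref{eq:HJ} by $e^{-\lambda W}$ and integrate. The term with $b$ vanishes, so
\begin{equation}\label{eq:cacc}
\int e^{-\lambda W}|\nabla W|^2\,dm\le4Z(\lambda),\qquad 0\le\lambda\le\frac1{2h}.
\end{equation}
Put $\omega=d/(d-1)\in(1,2]$. For $1\le\lambda\le1/(2h)$, the Sobolev inequality applied to $e^{-\lambda W/2}$ gives $Z(\omega\lambda)^{1/\omega}\le C\lambda^2Z(\lambda)$. Equivalently,
\[
\frac{\log Z(\omega\lambda)}{\omega\lambda}\le\frac{\log Z(\lambda)}\lambda+\frac{\log(C\lambda^2)}\lambda .
\]
Iterate this until the exponent $\lambda'$ satisfies $1/2<h\lambda'\le1$. At that point
\[
Z(\lambda')=\int G^{h\lambda'}dm\ge(Ch^{-d})^{-1/2},
\]
so $\log Z(\lambda')/\lambda'\ge-o(1)$. Summing the errors, we obtain for each fixed $\lambda\ge1$
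\begin{equation}\label{eq:moser}
\varliminf_{\e\to0}\frac{\log Z(\lambda)}\lambda\ge-C\,\frac{1+\log\lambda}\lambda .
\end{equation}

\textbf{ii.} By \eqref{eq:moser} with $\lambda=1$, we have $-1\le W\le C$ on a set of measure at least $c$. By \eqref{eq:cacc} with $\lambda=0$ and the Poincar\'e inequality, $W$ is bounded in $H^1(M)$. Pass to a subsequence along which $W\to\bar W\ge0$, weakly in $H^1$ and almost everywhere. Then $Z(\lambda)\to\int e^{-\lambda\bar W}dm$. Letting $\lambda\to\infty$ in \eqref{eq:moser}, we find that $\operatorname{ess\,inf}\bar W=0$.

Divide \eqref{eq:HJ} by $A$ and test it against a non-negative smooth function. In the limit we get $b\bar W\le0$. Since $\int b\bar W\,dm=0$, it follows that $b\bar W=0$. By ergodicity, $\bar W=w(Y)$ almost everywhere over $\Gamma$, where $w$ is locally in $H^1$ inside each edge.

Now test \eqref{eq:HJ} against $\chi(Y)$, where $\chi\ge0$ is smooth and supported inside an edge. The term with $b$ vanishes again, and we get
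\[
\int\chi(Y)|\nabla\bar W|^2dm\le2\int\chi(Y)\,dm .
\]
Hence $|\dot w|^2B^2\le2$ almost everywhere, where $\dot w=dw/dH$. So $w$ is $\sqrt2$-Lipschitz with respect to $r_B$ on each edge. In particular, it has a limit at each vertex along each adjacent edge.

\textbf{iii.} We show that these limits agree. Let $U$ be a small connected neighborhood of a vertex $O$. On $Y^{-1}(U)$ define $W_1$ as follows: over each edge subtract from $\bar W$ the corresponding limit, and put $W_1=0$ on $Y^{-1}(O)$. This function is continuous. Outside the null set $Y^{-1}(O)$ its gradient is square integrable. The truncations $\operatorname{sign}(W_1)(|W_1|-\delta)_+$ vanish near $Y^{-1}(O)$ and are bounded in $H^1$, so $W_1\in H^1$. Therefore $\bar W-W_1$ is an $H^1$ function with finitely many values on the connected set $Y^{-1}(U)$, and it must be constant. We conclude that $w$ is $\sqrt2$-Lipschitz on all of $\Gamma$.

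Next, let $U$ be any neighborhood of $y$. The density $G$ is that of $X$ at an independent random time, which exceeds $s$ with probability at most $e^{1-s/h}$. By \eqref{eq:osc}, the integral of $G$ over $M\setminus Y^{-1}(U)$ is at most $e^{-c/h}$, with $c=c(U)$. By Chebyshev's inequality, $\bar W\ge c/2$ almost everywhere on this set. Since $\operatorname{ess\,inf}\bar W=0$ and $w$ is continuous, we get $w(y)=0$. Thus $w\le\sqrt2\,r_B(y,\cdot)$.

\textbf{iv.} The same argument, with $-b$ in place of $b$, applies to
\[
G'=\frac1h\int_0^\infty e^{-t/h}k(h+t,\cdot,x')\,dt .
\]
It gives a limit $w'\le\sqrt2\,r_B(y',\cdot)$. Choose $\ell'$ with $\sqrt2\,r_B(y,y')<\ell'<\ell$. Then $w+w'<\ell'$ near $y$. Hence $GG'\ge e^{-\ell'/h}$ on a set of measure at least $c$, and
\[
ce^{-\ell'/h}\le\int GG'\,dm=\frac1{h^2}\int_0^\infty te^{-t/h}k(2h+t,x,x')\,dt .
\]
By \eqref{eq:nash}, the last expression is at most
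\[
\frac1h\int_0^\ell k(t,x,x')\,dt+Ch^{-d-1}e^{-\ell/h}.
\]
This proves the lemma.
\end{proof}

\subsection{The case where the process follows the Liouville measure}

For a smooth function $f$ and $R>0$, the function $\psi=\int_0^R(1-s/R)f\circ\Phi^s\,ds$ satisfies $b\psi=f_R-f$. By It\^o's formula, under $\PP^p$,
\begin{equation}\label{eq:corr}
\int_0^\tau(f-f_R)(X_t)\,dt=\frac1A\big(O(1)+\sqrt h\,N^\psi_\tau\big).
\end{equation}
Here $N^\psi$ is a martingale with $\langle N^\psi\rangle_\tau\le C\tau$, and the constants depend on $f$, $R$ and $p$.

\begin{lemma}\label{lem:liouville}
For every $y$ inside an edge and every $v$, we have $J^+(y,v)\le v^2/(2B^2(y))$.
\end{lemma}

\begin{proof}
Let $p=v/B^2(y)$. Take a smooth function $0\le\chi\le1$, supported inside the edge and equal to $1$ near $y$, and put
\begin{equation}\label{eq:f}
f=\chi(Y)\big(g-B^2(Y)\big).
\end{equation}
By the ergodic theorem, $f_R\to0$ in $L^1(m)$ as $R\to\infty$. By the maximum principle, the density of $X_t$ under $\PP^p_\nu$ is bounded uniformly in $\e$ and $t\le\tau$. Let $\e\to0$ and then $R\to\infty$ in \eqref{eq:corr}. This shows that $\int_0^\tau f(X_t)\,dt\to0$ in $\PP^p_\nu$-probability.

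Consequently, with $\PP^p_\nu$-probability tending to one, $Y(X)$ stays within $C\tau$ of $y$ and
\[
V_\tau=\tau B^2(y)+O(\tau^2),\qquad D_\tau=v\tau+O(\tau^2).
\]
For small $\tau$, formula \eqref{eq:girsanov} now gives
\[
Q\ge c\exp\left\{-\frac\tau h\Big(\frac{v^2}{2B^2(y)}+O(\tau)\Big)\right\}.\qedhere
\]
\end{proof}

\subsection{The case where the process follows a periodic orbit}

\begin{lemma}\label{lem:periodic}
Let $\gamma\subset\Sigma_y$ be a non-degenerate periodic orbit, and let $\bar\theta=\varlimsup\theta_\e<\infty$. Then
\[
J^+(y,v)\le\frac{v^2}{2\gamma(g)}+C_*\bar\theta ,
\]
where $C_*$ does not depend on $y$, $v$ or $\gamma$.
\end{lemma}

\begin{proof}
Let $p=v/\gamma(g)$ and $w=p\nabla H$. We work in the original time $s=At$, in which the generator under $\PP^p$ is $\tilde{\mathcal L}=b+w/A+\frac\e2\Delta$.

\textbf{i.} We first construct an approximate trajectory of $b+w/A$. By the implicit function theorem, $\gamma$ continues to a smooth cylinder $\mathcal C$ of non-degenerate periodic orbits, parametrized by the energy. Consider the equation
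\[
[b,\xi]=w\pmod{T\mathcal C}
\]
for a section $\xi$ of the normal bundle of $\mathcal C$. Along each orbit it is a linear periodic ordinary differential equation. Its monodromy is the linearized Poincar\'e map within the energy level. Therefore it has a unique periodic solution, which depends smoothly on the energy.

Shrink $\mathcal C$ and represent this solution by a vector field $\xi$ on $M$. Let $\Xi$ be the time-$1/A$ map of $\xi$. The pull-back of $b+w/A$ by $\Xi$ equals
\[
b+A^{-1}\big(w-[b,\xi]\big)+O(A^{-2}),
\]
and the first two terms are tangent to $\mathcal C$. Let $z(s)$ be the trajectory of their sum that starts on $\gamma$. Its energy changes by $O(\tau)$ during the time $\tau A$, so it stays in $\mathcal C$ if $\tau$ is small. The curve $x(s)=\Xi(z(s))$ satisfies
\[
\dot x=b(x)+w(x)/A+O(A^{-2}).
\]
During each rotation it is $O(1/A)$-close to an orbit of $\mathcal C$. Hence
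\begin{equation}\label{eq:curve}
\begin{gathered}
\frac1A\int_0^{\tau A}g(x(s))\,ds=\tau\gamma(g)+O(\tau^2)+o(1),\\
H(x(\tau A))-H(x(0))=v\tau+O(\tau^2)+o(1).
\end{gathered}
\end{equation}

\textbf{ii.} We now estimate the probability of staying within $\sqrt\e$ of this curve. Let $q(s,x)=\dist(x,x(s))^2/\e$. On the set $\{q<1\}$ we have $\e|\nabla q|^2=4q$ and, for small $\e$,
\[
(\partial_s+\tilde{\mathcal L})q\le K:=C_0+C_1A^{-2}\e^{-1/2}.
\]
Here $C_0$ depends only on $b$, $m$ and the metric. Therefore
\[
(\partial_s+\tilde{\mathcal L})(1-q)^2\ge4q-2K(1-q)\ge-(1+K/2)^2(1-q)^2 .
\]
So $e^{(1+K/2)^2s}(1-q)^2$ is a submartingale until $q$ reaches $1$. If $q\le1/4$ initially, the $\PP^p$-probability that $q<1$ up to time $\tau A$ is at least
\[
\tfrac12\exp\{-(1+K/2)^2\tau A\}\ge\tfrac12\exp\Big\{-\frac\tau h\big(C_*\theta_\e+C_1^2A^{-2}\big)\Big\},
\]
where $C_*=2(1+C_0/2)^2$.

The set of these initial points has $\nu$-measure at least $c\e^{d/2}$. This is $e^{-o(1)/h}$, because $h=\sqrt{\e\theta_\e}$. On the event just described, $V_\tau$ and $D_\tau$ are given by the right-hand sides of \eqref{eq:curve}. The lemma follows from \eqref{eq:girsanov}.
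\end{proof}

\subsection{Estimates near an Anosov level}

Suppose that the flow on $\Sigma_y$ is Anosov, and write $\cP=\cP_y$. We use the following classical facts about smooth volume-preserving Anosov flows on closed connected manifolds \cite{BR,FH,PP}.
\begin{enumerate}
\item[(F1)] The flow is ergodic and every weak stable leaf is dense. The invariant foliations are absolutely continuous, with Jacobians bounded above and below at bounded distances. Every ergodic measure is a weak limit of measures on periodic orbits.
\item[(F2)] The function $\cE$ is non-negative, affine and lower semicontinuous, and it vanishes only at $m_y$. For smooth $f$, the function $s\mapsto\cP(sf)$ is real-analytic. It vanishes at $s=0$ and has derivative $m_y(f)$ there.
\item[(F3)] For smooth $f$, we have $\frac1t\log\int e^{tf_t}\,dm_y\to\cP(f)$ as $t\to\infty$. This is the consequence of the Bowen--Ruelle volume lemma and the variational principle.
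\end{enumerate}

The next lemma extends (F3) to the perturbed process, whose energy is not conserved.

\begin{lemma}\label{lem:FK}
Let $f$ be smooth, $p\in\R$ and $\zeta>0$. There are $c,C>0$ with the following property. For all small $\tau$, every $\eta\in(0,1)$ and all sufficiently small $\e$, there is an event $\Omega_0$ with $\PP^p_\nu(\Omega_0^c)\le e^{-c/(h\tau)}$ and
\[
e^{\tau A(\cP(f)-\zeta)}-e^{C\tau A-c/(h\tau)}\le\EE^p_\nu\Big[e^{A\int_0^\tau f(X_t)dt};\Omega_0\Big]\le e^{\tau A(\cP(f)+\zeta)} .
\]
\end{lemma}

\begin{proof}
Take $t_0,\rho,\delta,\pi$ and $\hat f$ from Lemma \ref{lem:disks}, applied with $\zeta/4$. Realize $\tilde X$ under $\PP^p$ by a stochastic flow independent of $X_0$. Let $\Psi_j$ be its map over the time interval $[(j-1)t_0,jt_0]$, and let $n=\lfloor\tau A/t_0\rfloor$.

Let $\Omega_1$ be the event that, on each of the first $n$ intervals, the stochastic flow stays $\delta$-close to $\Phi$ in $C^1$. By Lemma \ref{lem:flow}, and since $1/\e=A/h$, for small $\e$ we have
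\[
\PP^p(\Omega_1^c)\le ne^{-c/\e}\le e^{-1/(h\tau)} .
\]
Put $x_0=X_0$, $x_j=\pi\Psi_j(x_{j-1})$ and $F=\sum_{j<n}\hat f(x_j)$. For every realization of the flow in $\Omega_1$, Lemma \ref{lem:disks} gives
\[
\left|\log\int e^F\,\nu(dx_0)-\tau A\,\cP(f)\right|\le\zeta\tau A/3 .
\]

Let $\Omega_0\subset\Omega_1$ be the event that, in addition, $Y(X_t)$ stays within $\rho/2$ of $y$ for $t\le\tau$. The bound on $\PP_\nu^p(\Omega_0^c)$ follows from \eqref{eq:osc}. On $\Omega_0$ we have $x_j=\tilde X_{jt_0}$. After decreasing $\delta$ if necessary, we therefore have on $\Omega_0$
\[
\Big|F-A\int_0^\tau f(X_t)\,dt\Big|\le\zeta\tau A/3 .
\]
Finally, $|F|\le C\tau A$, so $\Omega_1\setminus\Omega_0$ contributes at most $e^{C\tau A-c/(h\tau)}$ to the expectation of $e^F$. Both inequalities follow.
\end{proof}

\begin{lemma}\label{lem:critical}
If $\theta_\e\to\theta\in(0,\infty)$, then $J^+(y,v)$ and $J^-(y,v)$ are both equal to the right-hand side of \eqref{eq:Legendre}.
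\end{lemma}

\begin{proof}
By \eqref{eq:girsanov} and the relation $Ah=\theta_\e$,
\[
\EE_\nu e^{pD_\tau/h}=e^{O(1)}\,\EE^p_\nu\exp\left\{A\int_0^\tau\frac{p^2g(X_t)}{2\theta_\e}\,dt\right\}.
\]
Apply Lemma \ref{lem:FK} with $f=p^2g/(2\theta)$. Since $A$ is comparable to $1/h$, the terms $e^{C\tau A-c/(h\tau)}$ are negligible for small $\tau$, and so is the contribution of $\Omega_0^c$. Hence, for each $p$ and $\eta$,
\[
\lim_{\tau\to0}\varlimsup_{\e\to0}\left|\frac h\tau\log\EE_\nu e^{pD_\tau/h}-\theta\,\cP\Big(\frac{p^2g}{2\theta}\Big)\right|=0 .
\]

Fix $\eta$. Choose a sequence $(\tau,\e)\to0$ along which $-\frac h\tau\log Q$ tends to either one of the iterated limits in the definition of $J^\pm$. We can take $\e$ so small at each step that $\tau/h\to\infty$ and the convergence above holds along the sequence for all rational $p$. By convexity, it then holds for all $p$. The limit is finite and differentiable by (F2). The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} therefore applies to $D_\tau/\tau$, with speed $\tau/h$. Its rate function is the right-hand side of \eqref{eq:Legendre}, which is finite and continuous in $v$. It remains to let $\eta\to0$.
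\end{proof}

\subsection{Local Large Deviation Principle: Lower Bound}

\begin{theorem}\label{thm:lower}
If $J^+(y,\cdot)\le L(y,\cdot)$ for almost every $y$, then $\overline I\le S_L$.
\end{theorem}

\begin{proof}
Let $S_L(\varphi)<\infty$. Fix $\delta>0$, much smaller than the length of every edge, and then $\zeta\in(0,\delta)$.

\textbf{i.} Consider the components of the set of times at which $\varphi$ is not at a vertex. Keep those that contain $0$ or $T$, and those on which $\varphi$ oscillates by at least $\delta$. There are finitely many of them. Shorten them slightly at the ends where $\varphi$ is at a vertex. We obtain a finite union $K$ of compact intervals with three properties:
\begin{itemize}
\item on $K$, the path avoids the vertices;
\item on each complementary interval, it stays within $\delta$ of one vertex;
\item the $r_B$-distances between its values at the two ends of the complementary intervals add up to less than $\zeta$.
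\end{itemize}
Choose $C_K\ge1$ such that $1/B\le C_K$ near $\varphi(K)$, and put $\eta=\zeta/C_K$.

\textbf{ii.} Call an interior point $t$ of $K$ regular if $\dot\varphi_t$ exists and is non-zero, $J^+(\varphi_t,\cdot)\le L(\varphi_t,\cdot)$, and $t$ is a Lebesgue point of $L(\varphi,\dot\varphi)$. At almost every other point of $K$ we have $\dot\varphi=0$. For a regular $t$ and all small $\tau$,
\begin{equation}\label{eq:vitali}
\begin{gathered}
|\varphi_{t+\tau}-\varphi_t-\tau\dot\varphi_t|<\eta\tau/2,\\
\varliminf_{\e\to0}h\log Q(\varphi_t,\dot\varphi_t;\tau,\eta)\ge-\int_t^{t+\tau}L(\varphi_s,\dot\varphi_s)\,ds-\zeta\tau .
\end{gathered}
\end{equation}
By Vitali's covering theorem, we can choose disjoint intervals $[t_j,t_j+\tau_j]\subset K$, $1\le j\le n$, of this kind, with $\tau_j<\zeta$, such that the integral of $|\dot\varphi|$ over the rest of $K$ is less than $\eta$. We number them in increasing order and denote by $\nu_j$ and $Q_j$ the corresponding measures and probabilities.

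These intervals leave $n+1$ gaps in $[0,T]$. On each gap, $\varphi$ oscillates by at most $2\delta+2\eta$. The $r_B$-distances between its values at the two ends of the gaps add up to at most $2\zeta$.

\textbf{iii.} We ask the process to perform the following steps for $j=1,\dots,n$.
\begin{enumerate}
\item[(1)] For the duration of the gap preceding $t_j$, the projection $Y(X)$ moves by less than $\zeta/(n+1)$ in both metrics.
\item[(2)] After a further time $u_j\in[0,\ell_j]$, the process is in the support of $\nu_j$.
\item[(3)] The event defining $Q_j$ then occurs.
\end{enumerate}
At the end, it performs step (1) once more, for the last gap. By \eqref{eq:osc}, each step (1) has probability at least $1/2$. After step (3), the projection is within $3\eta\tau_j$ of $\varphi_{t_j+\tau_j}$. Hence Lemma \ref{lem:connect} applies to the steps (2), with numbers $\ell_j$ such that $\sum\ell_j\le C\zeta$. Here $C$ depends only on $T$.

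By the Markov property, the integral over $(u_1,\dots,u_n)$ of the probability of all the steps is at least $c\prod_je^{-\ell_j/h}Q_j$. By \eqref{eq:vitali}, for small $\e$ and some deterministic choice of the $u_j$, this probability is at least
\begin{equation}\label{eq:skeleton}
\exp\{-(S_L(\varphi)+C\zeta)/h\}.
\end{equation}

\textbf{iv.} In this scheme the process lags behind the schedule of $\varphi$ by at most $C\zeta$. Each pair of steps (2) and (3) also lasts at most $C\zeta$. Suppose, in addition, that $H(X)$ oscillates by less than $\delta$ on every subinterval of $[0,T+1]$ of length $C\zeta$. Then $Y(X)$ moves by at most $2\delta$ during each such pair. If $\zeta$ is small, the uniform continuity of $\varphi$ gives $\rho_{0,T}(Y(X),\varphi)<5\delta$.

By \eqref{eq:osc}, the additional condition fails with probability at most $C\zeta^{-1}e^{-\delta^2/(Ch\zeta)}$. For small $\zeta$ this is negligible compared with \eqref{eq:skeleton}. Letting $\zeta\to0$ completes the proof.
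\end{proof}

\section{Upper bound for the Large Deviation Principle}

The local upper bounds come from superexponential estimates on the quadratic variation $V_\tau$.

\begin{lemma}\label{lem:upper}
Let $y$ be inside an edge. Then $J^-(y,v)\ge v^2/(2\Lambda)$ for all $v$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\Lambda=B^2_{\max}(y)$;
\item[(b)] $\Lambda=B^2(y)$, the flow on $\Sigma_y$ is Anosov, and $\theta_\e\to\infty$;
\item[(c)] $\Lambda=B^2(y)$, condition (R) holds, and $\theta_\e\ge\e^{-\alpha}$ for some $\alpha>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\eta<|v|$, the exponential martingale inequality gives
\[
\PP_\nu\big(|D_\tau-v\tau|<\eta\tau,\ V_\tau\le\tau(\Lambda+\zeta)\big)\le2\exp\left\{-\frac\tau h\cdot\frac{(|v|-\eta-Ch)^2}{2(\Lambda+\zeta)}\right\}.
\]
It is therefore enough to prove that, for all $\zeta$ and $\eta$,
\begin{equation}\label{eq:superexp}
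\lim_{\tau\to0}\varlimsup_{\e\to0}\frac h\tau\log\PP_\nu\big(V_\tau>\tau(\Lambda+\zeta)\big)=-\infty .
\end{equation}
In doing so we may assume that $Y(X)$ stays in any fixed neighborhood of $y$.

\textbf{i.} Consider case (a). Limits of the empirical measures of long orbit segments are invariant. Hence, for some $R$, we have $g_R\le\Lambda+\zeta/2$ on a neighborhood of $\Sigma_y$. By \eqref{eq:corr} with $f=g$, the remaining event has probability at most $2e^{-c\tau A^2/h}$. This proves \eqref{eq:superexp}.

\textbf{ii.} Consider case (b). By (F2), the function $f=s(g-\Lambda-\zeta)$ has $\cP(f)<0$ for small $s>0$. Lemma \ref{lem:FK} with $p=0$ and Chebyshev's inequality bound the probability in \eqref{eq:superexp} by $e^{-c\tau A}+e^{-c/(h\tau)}$. Since $A=\theta_\e/h$, this proves \eqref{eq:superexp}.

\textbf{iii.} In case (c) we work in the original time. Let $P_s$ be the semigroup of $\tilde X$, and let $u_s$ be the density of $\tilde X_s$ started from a point $x$. All the estimates below are uniform in $x$.

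By \eqref{eq:nash}, $u_s\le C\e^{-d/2}$ for $s\ge1$. So the entropy $\int u_s\log u_s\,dm$ lies between $-C$ and $C|\log\e|$. Its derivative is $-\frac\e2\int|\nabla u_s|^2/u_s\,dm$. By the Cauchy--Schwarz inequality, $\|\nabla u_s\|_1^2\le\int|\nabla u_s|^2/u_s\,dm$. Hence the function $e(s)=\sqrt\e\,\|\nabla u_s\|_1$ satisfies
\begin{equation}\label{eq:fisher}
\int_1^\infty e(s)^2\,ds\le C|\log\e| .
\end{equation}

For a smooth function $\phi$ and $0<t\le1$, Duhamel's formula gives
\[
\int\phi\,\big(u_s\circ\Phi^{-t}-u_{s+t}\big)\,dm=\frac\e2\int_0^t\!\!\int\nabla P_{t-t'}\phi\cdot\nabla\big(u_s\circ\Phi^{-t'}\big)\,dm\,dt' .
\]
The Bismut--Elworthy--Li formula \cite{EL} gives $\|\nabla P_t\phi\|_\infty\le C(\e t)^{-1/2}\|\phi\|_\infty$ for $t\le1$. Therefore $\|u_{s+t}-u_s\circ\Phi^{-t}\|_1\le Ce(s)$ for $t\le1$. Since the flow preserves $L^1$ norms, we can add these errors over successive unit intervals:
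\begin{equation}\label{eq:compare}
\|u_{s+t}-u_s\circ\Phi^{-t}\|_1\le C\sum_{j=0}^Re(s+j),\qquad 0\le t\le R,\quad R\in\mathbb N .
\end{equation}

\textbf{iv.} Let $f$ be given by \eqref{eq:f}, and put $t_1=\theta_\e^{1/2}$ and $R=\lceil\theta_\e^{1/5}\rceil$. Since $R\ge\e^{-\alpha/5}$, condition (R) with a large $N$ gives
\[
\int f_R\,u_s\,dm\le\zeta/8+C\e^{-d/2}R^{-N}=\zeta/8+o(1),\qquad s\ge1 .
\]
By \eqref{eq:compare},
\[
\frac1R\int_0^R\!\!\int fu_{s+t}\,dm\,dt\le\zeta/8+o(1)+C\sum_{j=0}^Re(s+j).
\]
Average this over $s\in[1,t_1]$ and use \eqref{eq:fisher}. For small $\e$ we obtain
\[
\frac1{t_1}\EE_x\int_0^{t_1}f(\tilde X_s)\,ds\le\frac\zeta8+o(1)+\frac{CR}{t_1}+CR\sqrt{\frac{|\log\e|}{t_1}}\le\frac\zeta4 .
\]

Now split $[0,\tau A]$ into blocks of length $t_1$. The integral of $f(\tilde X_s)$ over a block is bounded by $Ct_1$, and its conditional mean is at most $\zeta t_1/4$. Azuma's inequality gives
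\[
\PP_\nu\Big(\int_0^\tau f(X_t)\,dt>\frac{\zeta\tau}2\Big)\le e^{-c\tau A/t_1}=e^{-c\tau\theta_\e^{1/2}/h}.
\]
While $Y(X)$ is close to $y$, we have $g\le f+\Lambda+\zeta/2$. This proves \eqref{eq:superexp}.
\end{proof}

\begin{theorem}\label{thm:upper}
If $J^-(y,\cdot)\ge L(y,\cdot)$ for almost every $y$, then $\underline I\ge S_L$.
\end{theorem}

\begin{proof}
By \eqref{eq:osc} and the Markov property, for every partition $(s_i)$ of $[0,T]$,
\[
\underline I(\varphi)\ge c\sum_i\frac{|H(\varphi_{s_{i+1}})-H(\varphi_{s_i})|^2}{s_{i+1}-s_i}.
\]
Hence $\underline I(\varphi)=\infty$ unless $H\circ\varphi$ is absolutely continuous with a square integrable derivative. Assume that it is.

Fix $\zeta>0$ and $K<\infty$, and put $\lambda(t)=L(\varphi_t,\dot\varphi_t)\wedge K$. Consider the times $t\in(0,T)$ at which $\varphi$ is inside an edge, $\dot\varphi_t\neq0$, $J^-(\varphi_t,\cdot)\ge L(\varphi_t,\cdot)$, and $\lambda$ has a Lebesgue point. At almost every other time, $\lambda=0$. For each such $t$ there is $\eta>0$ such that, for all small $\tau$, the first line of \eqref{eq:vitali} holds and
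\[
\varlimsup_{\e\to0}h\log Q(\varphi_t,\dot\varphi_t;\tau,\eta)\le-\int_t^{t+\tau}\lambda(s)\,ds+\zeta\tau .
\]
By Vitali's theorem, we can choose finitely many disjoint closed intervals $[t_j,t_j+\tau_j]\subset(0,T)$ of this kind, such that the integral of $\lambda$ over their complement is less than $\zeta$. Let $\nu_j$ and $Q_j$ be the corresponding measures and probabilities.

If $\delta$ is small and $\rho_{0,T}(Y(X),\varphi)<\delta$, then $X_{t_j}$ lies in the support of $\nu_j$ and the event defining $Q_j$ occurs, for every $j$. Each interval is preceded by a gap of positive length. By \eqref{eq:nash}, the conditional density of $X_{t_j}$, given the past up to the beginning of this gap, is at most $Ch^{-d/2}$. Therefore
\[
\PP_{x_0}\big(\rho_{0,T}(Y(X),\varphi)<\delta\big)\le\prod_jCh^{-d/2}Q_j .
\]
It follows that $\underline I(\varphi)\ge\int_0^T\lambda\,dt-\zeta(T+1)$. Let $\zeta\to0$ and then $K\to\infty$.
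\end{proof}

\section{Exponential Tightness}

We return to the original manifold and the original generator.

\begin{theorem}\label{thm:tight}
Under the assumptions on $H$ in Theorem \ref{thm:global}, the family $Y(X)$ is exponentially tight in $\mathbf C([0,T],\Gamma)$ with speed $1/h$.
\end{theorem}

\begin{proof}
\textbf{i.} Let $U=(1+H-\inf H)^{1/2}$. Then $|\nabla U|\le C$, and the generator of $X$ applied to $U$ is at most $ChU$. By Gronwall's lemma and the exponential martingale inequality, for large $R$,
\[
\PP_{x_0}\Big(\sup_{t\le T}U(X_t)>R\Big)\le2e^{-cR^2/h}.
\]

\textbf{ii.} The set $\{U\le R\}$ is compact, so \eqref{eq:osc} holds until the process leaves it. Let $\delta$ be smaller than the length of every edge. If $H(X)$ oscillates by less than $\delta$ on a time interval, then $Y(X)$ moves by at most $2\delta$ on it. Consequently, for $0<s\le T$ and $h\le c\delta$,
\[
\PP_{x_0}\Big(\sup_{|t-t'|\le s}r(Y(X_t),Y(X_{t'}))>2\delta,\ \sup_{t\le T}U(X_t)\le R\Big)\le\frac{C}{s}\,e^{-c\delta^2/(hs)},
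\]
with constants that depend on $R$. These two estimates are the Arzel\`a--Ascoli criterion for exponential tightness \cite[Theorem 4.1]{FK}.
\end{proof}

\section{Proof of the Main Results}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Combine Lemma \ref{lem:liouville} with Theorem \ref{thm:lower}, and Lemma \ref{lem:upper}(a) with Theorem \ref{thm:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Part (a) follows from Theorem \ref{thm:general}, Lemma \ref{lem:upper}(c) and Theorem \ref{thm:upper}.

If $\bar\theta=\varlimsup\theta_\e<\infty$, then Lemmas \ref{lem:liouville} and \ref{lem:periodic} and Theorem \ref{thm:lower} give $\overline I\le S_L$ with
\[
L=\min\left\{\frac{v^2}{2B^2},\ \frac{v^2}{2B^2_{\per}}+C_*\bar\theta\right\}.
\]
For $\bar\theta=0$, this and Theorem \ref{thm:general} prove (b).

For (c), fix one localization that contains a route from $Y(x_0)$ to $y$. By semicontinuity, $B_{\per}\ge B+c$ on an interval around $y$. Hence $L<v^2/(2B^2)$ on this interval for all large $v$. Take a path that travels from $Y(x_0)$ to $y$ at constant $r_B$-speed in time $T/2$, then crosses a short part of the interval at a large speed $v$, and then rests. It satisfies $S_L(\varphi)<S_{\av}(\varphi)<\infty$.
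\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:anosov}]
By (F2) and the minimax theorem, \eqref{eq:L} and \eqref{eq:Legendre} agree for $0<\theta<\infty$. The formulas for $L_0$ and $L_\infty$ follow from \eqref{eq:L} and (F2). By (F3), $L_\theta$ is a Borel function.

For $0<\theta<\infty$, apply Lemma \ref{lem:critical} and Theorems \ref{thm:lower} and \ref{thm:upper}. For $\theta=\infty$, apply Theorem \ref{thm:general}, Lemma \ref{lem:upper}(b) and Theorem \ref{thm:upper}. For $\theta=0$, note that $B^2_{\max}$ is attained at an ergodic measure and that all periodic orbits on an Anosov level are non-degenerate. By (F1), $B_{\per}=B_{\max}$ there, so Theorem \ref{thm:threshold}(b) applies.

It remains to prove the last assertion. If $g$ has the same average over all periodic orbits, then by (F1) it has the same average with respect to all invariant measures. In this case $L_\theta$ does not depend on $\theta$.

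Otherwise the convex analytic function $s\mapsto\cP_y(sg)$ has different slopes at $\pm\infty$, so it is strictly convex. Then $\cP_y(sg)/s$ increases strictly from $B^2$ to $B^2_{\max}$ as $s$ goes from $0$ to $\infty$. It follows that, for $p\neq0$, the function $\theta\,\cP_y(p^2g/(2\theta))$ is strictly decreasing in $\theta\in[0,\infty]$, the values at the endpoints being the limits. For $v\ne0$, the supremum in \eqref{eq:Legendre} is attained at some $p\ne0$. Hence $L_\theta(y,v)$ is strictly increasing in $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
The local principle implies the weak large deviation principle \cite[Theorem 4.1.11]{DZ}. By Theorem \ref{thm:tight} and \cite[Lemma 1.2.18]{DZ}, the full principle holds and the level sets of $S$ are compact.
\end{proof}

\appendix
\section{Appendix}

\textbf{Part 1.} We show that (F3) is stable under arbitrary small time-dependent perturbations, including those that change the energy.

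Let the flow on $\Sigma=\Sigma_y$ be Anosov. Identify a neighborhood of $\Sigma$ with $\Sigma\times(-\rho_0,\rho_0)$, the second coordinate being $z=H-H(y)$. In this part we use the product metric. For small $\rho>0$, let $\pi(x,z)=(x,\chi(z))$, where $\chi$ is smooth, $\chi(z)=z$ for $|z|\le\rho/2$, $|\chi|\le\rho$ and $0\le\chi'\le1$.

\begin{lemma}\label{lem:disks}
There is $t_0\ge1$ with the following property. For a smooth function $f$, put $\hat f=\int_0^{t_0}f\circ\Phi^s\,ds$. For every $\zeta>0$ there are $\rho,\delta,C>0$ such that
\[
C^{-1}e^{nt_0(\cP(f)-\zeta)}\le\int_{\Sigma\times\{z\}}\exp\Big(\sum_{j<n}\hat f(x_j)\Big)\,m_y(dx_0)\le Ce^{nt_0(\cP(f)+\zeta)}
\]
for all $n$ and all $|z|\le\rho$. Here $x_j=\pi\Psi_j(x_{j-1})$, and $\Psi_1,\Psi_2,\dots$ are arbitrary maps that are $\delta$-close to $\Phi^{t_0}$ in $C^1$.
\end{lemma}

\begin{proof}
\textbf{i.} Let $W^u_a(x)$ be the ball of radius $a$ in the strong unstable leaf of $x\in\Sigma$, and fix $a>0$. By absolute continuity, for every function $\phi\ge0$,
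\begin{equation}\label{eq:ac}
C^{-1}\int\phi\,dm_y\le\int\Big(\int_{W^u_a(x)}\phi\,d\vol\Big)\,m_y(dx)\le C\int\phi\,dm_y .
\end{equation}
Weak stable leaves are dense and $\Sigma$ is compact. So any unstable ball of radius $a$ can be cut into a bounded number of pieces, each of which is mapped into any other given such ball by a weak stable holonomy of bounded length. These holonomies have bounded Jacobians. They change $tf_t$ by an amount that is bounded uniformly in $t$. Hence the integrals of $e^{tf_t}$ over all these balls are comparable. By \eqref{eq:ac} and (F3),
\begin{equation}\label{eq:leaf}
\frac1t\log\int_{W^u_a(x)}e^{tf_t}\,d\vol\to\cP(f)\qquad\text{uniformly in }x .
\end{equation}

\textbf{ii.} Extend the strong unstable bundle $E^u$ so that it does not depend on $z$. A plane has slope at most $\alpha$ if it is the graph of a linear map $E^u\to(E^u)^\perp$ of norm at most $\alpha$.

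Along $\Sigma$, the action of $D\Phi^t$ for $t\ge0$ is bounded on $T\Sigma/E^u$. It is also bounded on $TM/T\Sigma$, since $H$ is conserved. So its norm on $TM/E^u$ grows at most linearly, while $E^u$ is expanded exponentially. Fix $t_0$ so large that, on $\Sigma$, the map $D\Phi^{t_0}$ halves small slopes and multiplies lengths in planes of small slope by at least $4$.

The map $\pi$ does not increase slopes, and it changes lengths in a plane of slope $\alpha$ by a factor $1+O(\alpha)$. Therefore, for each small $\alpha$, we can take $\rho$ and $\delta$ so small that the maps $F_j=\pi\Psi_j$ preserve the condition ``slope at most $\alpha$'' and at least double lengths in such planes.

Fix a small $a>0$. By a disk we mean a compact intrinsic ball $D$ of radius $2a$ in a $C^1$ immersed submanifold of $\Sigma\times[-\rho,\rho]$ of dimension $\dim E^u$ whose tangent planes have slope at most $\alpha$. Let $D(s)$ be the concentric ball of radius $s\le2a$. Since $a$ is small, disks are uniformly Lipschitz graphs in local charts. In particular, for $a/2\le s\le2a$, the volume of $D(s)$ lies between two positive constants.

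Let $d_n$ and $\vol_n$ be the distance and the volume on $D$ pulled back by $F_n\circ\dots\circ F_1$. Let $J^u$ be the unstable Jacobian of $\Phi^{t_0}$, extended so that it does not depend on $z$. Choose a Lipschitz function $\psi$ within $\zeta$ of $\hat f-\log J^u$. For $E\subset D$, define
\[
Z_n(E)=\int_E\exp\Big(\sum_{j<n}\hat f(x_j)\Big)\,d\vol,\qquad
\tilde Z_n(E)=\int_E\exp\Big(\sum_{j<n}\psi(x_j)\Big)\,d\vol_n .
\]
If $\alpha,\rho,\delta$ are small, the logarithm of the Jacobian of $F_j$ along our planes is within $\zeta$ of $\log J^u$. Then
\begin{equation}\label{eq:ZZ}
e^{-2\zeta n}\le\tilde Z_n(E)/Z_n(E)\le e^{2\zeta n}.
\end{equation}

\textbf{iii.} Let $\overline Z_n$ and $\underline Z_n$ be the supremum and the infimum of $\tilde Z_n(D(a))$ over all disks and all sequences of maps. Let $k\ge2$. By the expansion, the $d_k$-ball of radius $2a$ centered at a point of $D(a)$ lies in $D$, and its image at time $k$ is a disk. On such a ball, $\sum_{j<k}\psi(x_j)$ oscillates by at most $Ca\operatorname{Lip}\psi$.

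Take a maximal $a$-separated subset of $D(a)$ with respect to $d_k$. The $d_k$-balls of radius $a$ around its points cover $D(a)$, and those of radius $a/2$ are disjoint. Next, take a maximal $2a$-separated subset of $D(a/2)$. The $d_k$-balls of radius $a$ around its points are disjoint and lie in $D(a)$, and those of radius $2a$ cover $D(a/2)$. These two families give
\begin{equation}\label{eq:mult}
\overline Z_{k+n}\le C_1\big(\sup\tilde Z_k(D)\big)\overline Z_n,\qquad
\underline Z_{k+n}\ge C_1^{-1}\big(\inf\tilde Z_k(D(a/2))\big)\underline Z_n ,
\end{equation}
where $C_1$ does not depend on $k,n,\alpha,\rho,\delta$.

Choose $k$ so large that $C_1\le e^{\zeta k}$, and that the left-hand side of \eqref{eq:leaf} with $t=kt_0$ is within $\zeta/t_0$ of $\cP(f)$ for the radii $a/2$ and $2a$. Now let $\alpha,\rho,\delta\to0$. By the Arzel\`a--Ascoli theorem, any sequence of disks has a subsequence that converges in $C^1$ to an integral manifold of $E^u$, that is, to a ball in an unstable leaf. The first $k$ iterates converge uniformly to those of $\Phi^{t_0}$. Hence, for small $\alpha,\rho,\delta$ and every disk,
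\[
Z_k(D)\le e^{k(t_0\cP(f)+2\zeta)},\qquad Z_k(D(a/2))\ge e^{k(t_0\cP(f)-2\zeta)} .
\]
Iterating \eqref{eq:mult} and using \eqref{eq:ZZ}, we obtain
\[
C^{-1}e^{n(t_0\cP(f)-7\zeta)}\le Z_n(D(a))\le Ce^{n(t_0\cP(f)+7\zeta)} .
\]
Apply this to $D=W^u_{2a}(x)\times\{z\}$ and integrate over $x$ by means of \eqref{eq:ac}. Since $\zeta$ is arbitrary, the lemma follows.
\end{proof}

\textbf{Part 2.} Let $M$ be closed. We write the diffusion with generator $b+\frac pA\nabla H+\frac\e2\Delta$ as the solution of a stochastic equation with finitely many smooth vector fields. Let $\Psi^s$ be its stochastic flow \cite{Kun}.

\begin{lemma}\label{lem:flow}
For all $p$, $t_0$ and $\delta>0$ there is $c>0$ such that, for small $\e$,
\[
\PP\Big(\sup_{s\le t_0}\|\Psi^s-\Phi^s\|_{C^1}>\delta\Big)\le e^{-c/\e}.
\]
\end{lemma}

\begin{proof}
Embed $M$ in a Euclidean space and extend the vector fields with compact support. In It\^o form, the drift is $b+O(A^{-1}+\e)$ and the diffusion coefficients are $O(\sqrt\e)$, in every $C^j$ norm.

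The constant in the Burkholder--Davis--Gundy inequality for the $L^k$ norm is $O(\sqrt k)$. So Gronwall's lemma gives constants that are uniform as long as $k\e$ is bounded. Apply it successively to the equations for the flow and for its first and second derivatives, using H\"older's inequality for the products. For $2\le k\le1/\e$ we obtain
\[
\Big\|\sup_{s\le t_0}\big|D^j(\Psi^s-\Phi^s)(x)\big|\Big\|_{L^k}\le C\big(\sqrt{k\e}+A^{-1}\big),\qquad j=0,1,2,
\]
uniformly in $x$.

Let $k_0$ exceed the dimension of the Euclidean space. By the Sobolev embedding $W^{2,k_0}\subset C^1$ and Minkowski's inequality, the same bound holds for the $L^k$ norm of $\sup_{s\le t_0}\|\Psi^s-\Phi^s\|_{C^1}$ when $k\ge k_0$. Take $k=c/\e$, with $c$ so small that $C(\sqrt c+A^{-1})\le\delta/3$ for small $\e$, and apply Chebyshev's inequality.
\end{proof}

\end{document}
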